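\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\Gal}{\operatorname{Gal}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Almost Convexity Does Not Pass to Finite Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\OO$ be the ring of integers of a cyclic cubic field. We show that the affine group $\OO\rtimes\OO^\times$ is almost convex for a suitable finite generating set, while its index three extension by the Galois group is not almost convex for any finite generating set. Thus the existence of an almost convex generating set is not a commensurability invariant, even among polycyclic groups.
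\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Almost convexity was introduced by Cannon in \cite{C} as a condition under which a Cayley graph can be built efficiently, one sphere at a time. A group is {\em almost convex} with respect to a finite generating set if there is a constant $C$ such that any two elements of length $n$ at distance at most $2$ are joined, inside the ball $B(n)$, by a path of length at most $C$. Thiel showed in \cite{T} that this depends on the generating set. The corresponding property of the group is therefore the existence of an almost convex generating set.

Shapiro and Stein prove in \cite{SS} that the fundamental group of a closed geometric $3$-manifold has this property exactly when the geometry is not Sol. Much of their work lies in passing from a group to a finite extension. They show that this is possible if the subgroup is isometrically embedded and its generators are permuted under conjugation by the new generators \cite[Corollary 6]{SS}. For extensions of the Heisenberg group containing a rotation of order three, this requires them to find new, more symmetric, almost convex generating sets. To our knowledge it has remained open whether a finite extension of an almost convex group always has an almost convex generating set.

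In this paper we show that it need not. Let $K$ be a cyclic cubic field, for instance $\Q(\cos\frac{2\pi}{7})$, let $\OO$ be its ring of integers, and set
\[
G=\OO\rtimes\OO^\times,\qquad \Gh=G\rtimes\Gal(K/\Q).
\]
These groups are polycyclic of Hirsch length five, and $G$ is normal of index three in $\Gh$. We prove in Theorem~\ref{thm:positive} that $G$ has an almost convex generating set, and in Theorem~\ref{thm:negative} that $\Gh$ has none. The first theorem holds for every totally real cubic field and every finite index group of units, so it includes the torsion-free groups $\Z^3\rtimes\Z^2$ which arise in this way.

We estimate word length by the length of a shortest path in a normed plane which visits three half-planes. The norm is determined by the generating set. For $G$ we are free to choose it, and we use a hexagon which is slightly asymmetric. For $\Gh$ the norm must have a symmetry of order three. A shortest closed path is then a nondegenerate triangle, and traversing it in opposite directions gives two approaches to one group element which cannot be joined nearby.

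In \cite{EH}, Elder and Hermiller show that minimal almost convexity holds for $BS(1,2)$ and fails for its finite index subgroup $BS(1,8)$. Elvey Price shows in \cite{EP} that every nontrivial almost convexity condition depends on the generating set. These results, like that of Thiel, compare particular generating sets, whereas we must rule out all of them.

Cannon, Floyd, Grayson and Thurston in \cite{CFGT} do rule out all generating sets for lattices in Sol, as do Miller and Shapiro in \cite{MS} for solvable Baumslag--Solitar groups; see also Warshall \cite{W}. Our negative argument has the same outline as theirs, in that it finds two nearly geodesic paths arriving at a point from opposite sides. Their obstructions also apply to subgroups of finite index, which ours does not.

Stein and Taback in \cite{ST} express word length in Diestel--Leader groups as a minimum over orderings, and Levitin in \cite{L} studies Riemannian distances on higher rank Sol-type groups by surgery on paths which visit half-spaces. Our word length estimate is a version of these ideas for polygonal norms. Its upper bound places bounded digits along a path, as is done for $BS(1,n)$ in \cite{EH,TW}.

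The sections are arranged as follows. Section~\ref{sec:model} sets up coordinates on the groups, and Section~\ref{sec:length} estimates word length. Section~\ref{sec:positive} treats $G$ and Section~\ref{sec:negative} treats $\Gh$. Section~\ref{sec:technical} contains the proof of a proposition about planar paths stated in Section~\ref{sec:positive}.

\section{A geometric model for affine groups of cubic fields}
\label{sec:model}

Let $K$ be a totally real cubic field with embeddings $x\mapsto x_i$ for $i=1,2,3$. These make $\OO$ a lattice in $\R^3$. Let $U$ be a finite index subgroup of $\OO^\times$, and from now on let $G=\OO\rtimes U$ be the group of maps $(m,u)\colon x\mapsto ux+m$. Whenever we discuss $\Gh$, the field is cyclic, $U=\OO^\times$, and the elements of $\Gh$ are the maps $x\mapsto u\tau(x)+m$ with $\tau\in\Gal(K/\Q)$.

Let $V\subset\R^3$ be the plane on which the coordinate functions $\alpha_1,\alpha_2,\alpha_3$ sum to zero, and put $\lambda(u)=(\log|u_i|)_i$. By Dirichlet's theorem $\Lambda=\lambda(U)$ is a lattice in $V$. If $|u_i|=1$, or if $|u_i|=|u_j|$ with $i\ne j$, then $u^2$ is rational and $u=\pm1$. Hence
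\begin{equation}\label{eq:irr}
\alpha_i(v)\neq0\quad\text{and}\quad\alpha_i(v)\ne\alpha_j(v)\qquad\text{for } 0\ne v\in\Q\Lambda,\ i\ne j.
\end{equation}
In the cyclic case the Galois group acts on $V$, permuting the $\alpha_i$ cyclically. A norm on $V$ is {\em rational} if its unit ball is a polygon with vertices in $\Q\Lambda$.

For $g$ in $G$ or $\Gh$ as above, write $m(g)=m$ and
\[
e(g)=\lambda(u),\qquad c_i(g)=\max\{0,\ \alpha_i(e(g)),\ \log|m_i|\}.
\]
Fix a finite generating set. Implied constants may depend on the group, the generating set and the norm. If $g$ and $g'$ are adjacent, then
\begin{equation}\label{eq:step}
\|e(g)-e(g')\|=O(1),\qquad |m_i(g)-m_i(g')|=O(\exp\alpha_i(e(g))).
\end{equation}
Conversely, bounds of this form confine $g^{-1}g'$ to a finite set, and so imply $d(g,g')=O(1)$. It follows from \eqref{eq:step} that $g\mapsto(c(g),e(g))$ is Lipschitz, and that for all $g,g'$
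\begin{equation}\label{eq:far}
\log|m_i(g)-m_i(g')|\le\alpha_i(e(g))+O(d(g,g')+1).
\end{equation}

Given a rational norm, a set $J\subseteq\{1,2,3\}$ and an ordering $\pi=(\pi_1,\dots,\pi_r)$ of $J$, define for $(c,e)\in\R^3\times V$
\[
F_\pi(c,e)=\min\Big\{\sum_{s=0}^r\|p_{s+1}-p_s\|\ :\ p_0=0,\ p_{r+1}=e,\ \alpha_{\pi_s}(p_s)\ge c_{\pi_s}\Big\}.
\]
This is the value of a linear program. It is convex, piecewise linear and positively homogeneous in $(c,e)$, and nondecreasing in $c$. The minimum $F_J=\min_\pi F_\pi$ is the length of a shortest path from $0$ to $e$ which meets each half-plane $\{\alpha_i\ge c_i\}$ with $i\in J$. We write $F=F_{\{1,2,3\}}$.

\section{Digit expansions and word length}
\label{sec:length}

\subsection{A lower bound}

A path in the group can produce a large value of $|m_i|$ by staying for a long time slightly outside the corresponding half-plane. We first show that this saves only a bounded amount.

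\begin{lemma}\label{lem:lower}
Suppose that a generating set of $G$ or $\Gh$ and a rational norm satisfy $\|e(g)-e(g')\|\le d(g,g')+A$ for all $g,g'$ and some constant $A$. Then $|g|\ge F(c(g),e(g))-O(1)$.
\end{lemma}

\begin{proof}
Let $e_0,\dots,e_\ell$ be the image in $V$ of a geodesic from the identity to $g$, and put $b_i=\log\sum_s\exp\alpha_i(e_s)$. By \eqref{eq:step} we have $c_i(g)\le b_i+O(1)$. For each integer $r\ge0$ let
\[
E_i(r)=\{s: -r-1<\alpha_i(e_s)-b_i\le-r\}.
\]
Since $\sum_r\exp(-r)|E_i(r)|\ge1$, there is $r_i$ for which $E_i=E_i(r_i)$ has at least $\frac13\exp(r_i/2)$ elements. Choose $s_{i,0}\le s_{i,1}\le s_{i,2}\le s_{i,3}$ in $E_i$ with consecutive differences at least $\ell_i=\lfloor(|E_i|-1)/3\rfloor$.

Assign $[s_{i,0},s_{i,1}]$ to an index $i$ for which $s_{i,1}$ is least. Of the other two indices, assign $[s_{j,1},s_{j,2}]$ to one for which $s_{j,2}$ is least, and assign $[s_{k,2},s_{k,3}]$ to the last. Each of these intervals ends no later than the next begins.

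Let $[s,t]$ be the interval assigned to any index $i$. Write $e_t-e_s$ as a nonnegative combination of vertices of the unit ball with coefficient sum $t-s+A$. By \eqref{eq:irr}, there is $\delta>0$ with $|\alpha_i|\ge2\delta$ at every vertex. Following first the terms on which $\alpha_i$ is positive, we get a path from $e_s$ to $e_t$ of length $t-s+A$ on which $\alpha_i$ reaches
\[
b_i-r_i-1+\delta\ell_i\ \ge\ b_i-O(1).
\]
Join the three paths to one another, and to $0$ and $e(g)$, by segments. The total length is at most $\ell+7A$, and the lemma follows because $F$ is Lipschitz.
\end{proof}

\subsection{Generating sets for $G$}

Up to scale, every rational norm occurs for $G$.

\begin{lemma}\label{lem:formula}
After multiplying a given rational norm by a constant, there is a finite generating set of $G$ for which $|g|=F(c(g),e(g))+O(1)$.
\end{lemma}

\begin{proof}
Scale so that the vertices of the unit ball lie in $\Lambda$ and the finite set $U_1=\{u\in U:\|\lambda(u)\|\le1\}$ generates $U$. As generators take all $(d,u)^{\pm1}$ with $u\in U_1$ and $\max_i|d_i|\le R$, where $R$ is large. Lemma~\ref{lem:lower} gives the lower bound.

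Let $g=(m,u)$, and choose a path realizing $F(c(g),e(g))$ with one marked point in each half-plane. There are units $1=u^{(0)},\dots,u^{(\ell)}=u$, with consecutive quotients in $U_1$ and $\ell\le F(c(g),e(g))+O(1)$, whose images in $V$ pass within $O(1)$ of the $i$th marked point at some time $s_i$. Let $x^{(s)}\in\R^3$ have $i$th coordinate $0$ for $s<s_i$ and $m_i$ for $s\ge s_i$. Choose $m^{(s)}$ so that $m^{(s)}/u^{(s)}$ is a point of $\OO$ nearest to $x^{(s)}/u^{(s)}$.

When $x^{(s+1)}=x^{(s)}$, the digit $(m^{(s+1)}-m^{(s)})/u^{(s)}$ is bounded in terms of $\OO$ and $U_1$. For large $R$ the step from $(m^{(s)},u^{(s)})$ to $(m^{(s+1)},u^{(s+1)})$ is then a generator. The at most three changes of $x^{(s)}$ cost $O(1)$ each, since $\log|m_i|\le\alpha_i(\lambda(u^{(s_i)}))+O(1)$. The sequence starts within $O(1)$ of the identity and ends at $g$.
\end{proof}

For $(x,y)\in\R^3\times V$, let $\langle x,y\rangle=(m,u)$ be an element of $G$ with $\lambda(u)$ nearest to $y$ and $m/u$ nearest to $x/u$. This element moves a bounded distance if $y$ moves a bounded distance, or if $x_i$ changes by at most $\exp\alpha_i(y)$. Every path from $0$ to $y$ meets $\{\alpha_i\ge\max(0,\alpha_i(y))\}$. Hence, if $\log|x_i|\le c_i$ for $i\in J$ and $x_i=0$ for $i\notin J$, Lemma~\ref{lem:formula} gives
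\begin{equation}\label{eq:round}
|\langle x,y\rangle|\le F_J(c,y)+O(1).
\end{equation}

\subsection{Generating sets for $\Gh$}

Let $Q=\Gh/\OO=\OO^\times\rtimes\Gal(K/\Q)$. The following is a standard fact about virtually abelian groups; compare \cite{NS}.

\begin{lemma}\label{lem:norm}
For every finite generating set of $\Gh$ there is a Galois invariant rational norm such that the induced word metric on $Q$ satisfies $d(q,q')=\|e(q)-e(q')\|+O(1)$.
\end{lemma}

\begin{proof}
The quotient of the Cayley graph of $Q$ by $\OO^\times$ has three vertices, and each directed edge has a well defined displacement in $V$. For each closed path of length $1$, $2$ or $3$, divide its displacement by its length. The convex hull of these vectors is a rational polygon, invariant under negation and under the Galois group. Take it as the unit ball. Any path decomposes into such closed paths and at most two further edges, which gives one inequality. For the other, repeat the closed paths belonging to two adjacent vertices of the polygon the appropriate number of times, and add a bounded number of edges.
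\end{proof}

In particular, Lemma~\ref{lem:lower} applies to every generating set of $\Gh$.

\section{Almost convexity in $G$}
\label{sec:positive}

\subsection{Directions of descent}

The next proposition supplies our norm. Its proof is given in Section~\ref{sec:technical}.

\begin{proposition}\label{prop:planar}
There is a rational norm on $V$ with the following property. Let $J\ne\emptyset$, and suppose that $c_i\ge0$ and $\alpha_i(e)<c_i$ for all $i\in J$. Let $\varphi(v)$ be the one-sided derivative of $F_J(c,\cdot)$ at $e$ in the direction $v$. Then the open cone $\{\varphi<0\}$ is connected, and for each $i\in J$ it contains a vector $v$ with $\alpha_i(v)>0$.
\end{proposition}

Fix this norm, scaled as in Lemma~\ref{lem:formula}, and the generating set from that lemma. Give $\R^3\times V$ the norm $\max(|c_1|,|c_2|,|c_3|,\|e\|)$. Choose a finite set $\HH$ of linear hyperplanes in this space, including $\{c_i=0\}$ and $\{c_i=\alpha_i(e)\}$ for each $i$, such that every $F_J$ is linear on each closed cell of $\HH$. Then $\varphi$ depends only on $J$ and the cell containing $(c,e)$, so only finitely many functions $\varphi$ occur.

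\begin{lemma}\label{lem:flow}
In the situation of Proposition~\ref{prop:planar}, let $i\in J$ and let $\Delta=\bigcap_{j\in J}\{\alpha_j\le c_j\}$. There is a path in $\Delta$ from $e$ to $\partial\Delta$, of length $O(c_i-\alpha_i(e))$, on which $F_J(c,\cdot)\le F_J(c,e)$.
\end{lemma}

\begin{proof}
Since there are finitely many $\varphi$, there is a uniform $\delta>0$ such that each interior point of $\Delta$ has a unit direction of descent $v$ with $\alpha_i(v)\ge\delta$. Consider the $1$-Lipschitz paths $\gamma\colon[0,\ell]\to\Delta$ starting at $e$ which satisfy the required bound on $F_J$ and have $\alpha_i(\gamma(\ell))\ge\alpha_i(e)+\delta\ell$. For these, $\ell\le(c_i-\alpha_i(e))/\delta$. By the Arzel\`a--Ascoli theorem one of them has maximal $\ell$. It ends on $\partial\Delta$, since otherwise it could be extended.
\end{proof}

We also need a bounded scale at which the functions $F_J$ look like their derivatives.

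\begin{lemma}\label{lem:scale}
Given $0<\epsilon<1$ and $T_0>0$, there is $T_1$ with the following property. For every $\xi\in\R^3\times V$ there are an integer $T\in[T_0,T_1]$ and a point $\xi^*$ within $\epsilon T$ of $\xi$ such that each $H\in\HH$ either contains $\xi^*$ or has distance more than $T/\epsilon$ from it.
\end{lemma}

\begin{proof}
There is $A\ge1$ such that a point within $r$ of every member of a subset of $\HH$ is within $Ar$ of their intersection. Fix $|\HH|+1$ integers $T\ge T_0$ for which the intervals $(\epsilon T/A,2T/\epsilon]$ are disjoint. One interval contains none of the distances from $\xi$ to the members of $\HH$. For this $T$, let $\xi^*$ be a nearest point to $\xi$ in the intersection of the hyperplanes within $\epsilon T/A$ of $\xi$.
\end{proof}

\subsection{Connecting paths}

\begin{theorem}\label{thm:positive}
Let $K$ be a totally real cubic field and $U$ a finite index subgroup of $\OO^\times$. Then $G=\OO\rtimes U$ is almost convex with respect to some finite generating set.
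\end{theorem}

\begin{proof}
We use the generating set fixed above. We will take $\epsilon$ small and $T_0$ large; the implied constants depend on neither.

Let $|h|=|h'|=n$ and $d(h,h')\le2$. Apply Lemma~\ref{lem:scale} to $(c(h),e(h))$ to obtain $T$ and $\xi^*=(c^*,e^*)$. No member of $\HH$ strictly separates these two points, so $c_i^*\ge0$ and $c_i^*\ge\alpha_i(e^*)$. Put $J=\{i:c_i^*>\alpha_i(e^*)\}$. If $J$ is empty then $\xi^*=0$, since the $\alpha_i$ sum to zero, and so $n=O(T_1)$. When $n$ is bounded we join $h$ to $h'$ through the identity. We may therefore assume that $J\ne\emptyset$ and $n\ge T$. Note that
\begin{equation}\label{eq:star}
F_J(c^*,e^*)=F(c^*,e^*)=n+O(\epsilon T+1).
\end{equation}

Go back $T$ steps along geodesics to $h$ and $h'$, reaching $g$ and $g'$ of length $n-T$. It suffices to join $g$ to $g'$ in $B(n)$ by a path of length $O(T)$. For $i\in J$ we have $c_i^*-\alpha_i(e^*)>T/\epsilon$, so for small $\epsilon$ the estimate \eqref{eq:far} gives
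\begin{equation}\label{eq:same}
c_i(g)=c_i(h)+O(1)=c_i^*+O(\epsilon T+1).
\end{equation}
For $i\notin J$ we have $c_i(g)-\alpha_i(e(g))=O(T)$. The same holds for $g'$.

{\bf Step 1: erasing the coordinates outside $J$.} Put $c=c(g)$. Start with $I=\{1,2,3\}$, $x=m(g)$ and $y=e(g)$, and apply the following moves until $I=J$.
\begin{itemize}
\item If $\alpha_i(y)=c_i$ for some $i\in I$, delete $i$ from $I$ and set $x_i=0$. This moves $\langle x,y\rangle$ by $O(1)$.
\item Otherwise choose $i\in I\setminus J$, and move $y$ along the path given by Lemma~\ref{lem:flow} for $I$ and $i$.
\end{itemize}
Each move of the second kind has length $O(T)$ and is followed by a move of the first kind. Thus $y$ stays within $O(T)$ of $e^*$, and for small $\epsilon$ no index in $J$ is deleted. Throughout, $F_I(c,y)\le n-T+O(1)$, and by \eqref{eq:round} the same bound holds for $|\langle x,y\rangle|$. We finish at a pair $(x,e^*+Tv)$, where $x_i=m_i(g)$ for $i\in J$ and $x_i=0$ otherwise. Starting from $g'$, we similarly reach $(x',e^*+Tv')$. By \eqref{eq:far} there is a constant $C$, independent of $\epsilon$ and $T_0$, with
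\[
\|v\|,\|v'\|\le C\qquad\text{and}\qquad\log|x_i-x_i'|\le\alpha_i(e^*)+CT.
\]

{\bf Step 2: exchanging the coordinates in $J$.} Let $\varphi$ be the derivative of $F_J(c^*,\cdot)$ at $e^*$. By the choice of $\xi^*$,
\[
F_J(c^*,e^*+Tw)=F_J(c^*,e^*)+T\varphi(w)\qquad\text{for }\|w\|\le1/\epsilon.
\]
With \eqref{eq:star} and \eqref{eq:same} this gives $\varphi(v),\varphi(v')\le-1+O(\epsilon+1/T)\le-\frac12$.

By Proposition~\ref{prop:planar}, some compact connected set of directions in $\{\varphi<0\}$ contains the directions of all $w$ with $\|w\|\le C$ and $\varphi(w)\le-\frac12$, and also contains a direction with $\alpha_i>0$ for each $i\in J$. Move radially from $v$ to a large circle, pass through all of these directions, and return radially to $v'$. This gives a path in $\{\varphi\le-\frac12\}$ which meets $\{\alpha_i\ge C\}$ for each $i\in J$. Its length is bounded in terms of $C$, as there are finitely many $\varphi$. In particular it lies in $\{\|w\|\le1/\epsilon\}$ for small $\epsilon$.

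Move $y=e^*+Tw$ as $w$ follows this path. For each $i\in J$, replace $x_i$ by $x_i'$ at a moment when $\alpha_i(w)\ge C$. Each replacement moves $\langle x,y\rangle$ by $O(1)$. By \eqref{eq:round}, \eqref{eq:star} and \eqref{eq:same}, at all times
\[
|\langle x,y\rangle|\le n-T/2+O(\epsilon T+1).
\]

Together the two steps give a sequence of $O(T)$ elements from $g$ to $g'$, with consecutive distances $O(1)$ and all lengths at most $n-T/4$. For large $T_0$, geodesics between consecutive elements lie in $B(n)$. Since $T\le T_1$, the theorem follows.
\end{proof}

\section{Failure of almost convexity in $\Gh$}
\label{sec:negative}

We begin with a consequence of almost convexity at large scales.

\begin{lemma}\label{lem:push}
In an almost convex Cayley graph, any $g,g'\in B(n)$ are joined in $B(n)$ by a path which stays within $O(d(g,g'))$ of $g$.
\end{lemma}

\begin{proof}
Cannon shows in \cite{C} that almost convexity implies the same condition with the distance $2$ replaced by $3$; let $C$ be the resulting constant. Suppose that a path from $g$ to $g'$ lies in $B(r)$ with $r>n$. Replace each vertex of length $r$ by a neighbor of length $r-1$. Each gap created lies between two vertices of length $r-1$ at distance at most $3$, so it can be filled in $B(r-1)$ by a path of length at most $C$. The new path is within $C+1$ of the old one. Start with a geodesic and repeat at most $d(g,g')$ times.
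\end{proof}

The next lemma uses both the symmetry of the norm and the irrationality expressed in \eqref{eq:irr}.

\begin{lemma}\label{lem:triangle}
For every Galois invariant rational norm there are $c_1,c_2,c_3>0$, a triangle $p_1p_2p_3$ of perimeter $L$, and a linear functional $\sigma$ such that
\begin{enumerate}
\item $\alpha_i(p_i)=c_i$ and $\alpha_i(p_j)<c_i$ for $j\ne i$;
\item $0$ is an interior point of the segment from $p_2$ to $p_3$, whose unit direction $v$ has $\sigma(v)=1$;
\item $F(c,e)\ge L-|\sigma(e)|$ for all $e$ in a neighborhood of $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry there is $\theta>0$ for which all six functionals $\sigma_{ab}=\theta(\alpha_b-\alpha_a)$ have norm one. The cone $C_{ab}=\{w:\sigma_{ab}(w)=\|w\|\}$ is spanned by one or two vertices of the unit ball. Let $l$ be the third index. Comparison of $\sigma_{ab}$ with $\sigma_{al}$ and $\sigma_{lb}$, together with \eqref{eq:irr}, shows that
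\begin{equation}\label{eq:chamber}
\alpha_b(w)>\alpha_l(w)>\alpha_a(w)\qquad\text{for }0\ne w\in C_{ab}.
\end{equation}
In particular, any two of the six cones meet only at $0$.

Consider a path $p,p_3,p_1,p_2,p'$ with $\alpha_i(p_i)\ge1$. Applying $\sigma_{23},\sigma_{31},\sigma_{12},\sigma_{23}$ to its four segments, we find that its length is at least
\begin{equation}\label{eq:tour}
3\theta\sum_i\alpha_i(p_i)+\sigma_{23}(p'-p)\ \ge\ L+\sigma_{23}(p'-p),\qquad\text{where }L=9\theta.
\end{equation}
The analogous bound holds for each ordering. Call $(p_1,p_2,p_3)$ {\em tight} if $\alpha_i(p_i)=1$ and $p_b-p_a\in C_{ab}$ for all $i$ and all $a\ne b$. By \eqref{eq:tour}, a triangle with $\alpha_i(p_i)\ge1$ has perimeter at least $L$, with equality exactly when it is tight.

Tight triples exist: the three Galois images of a nonzero vector in $C_{12}$ are the sides of a triangle, which we scale and translate. They form a compact set. Their sides are nonzero, because $p_2=p_3$, say, would give $p_2-p_1\in C_{12}\cap C_{13}$, and the $\alpha_i$ cannot all equal $1$ at one point. Thus $\alpha_i(p_j)<1$ for $j\ne i$ by \eqref{eq:chamber}.

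For $\{a,b,l\}=\{1,2,3\}$, let $A_l$ be the compact set of points $p$ such that $p-p_a$ and $p_b-p$ lie in $C_{ab}$ for some tight triple. A closed path based at $p$ which visits the three half-planes in an ordering with $l$ in the middle has length greater than $L$ unless $p\in A_l$.

Choose a tight triple for which $(\alpha_3-\alpha_1)(p_2)$ is maximal. By \eqref{eq:chamber}, the function $\alpha_3-\alpha_1$ is at most this value on $A_3$, and is larger on the segment $(p_2,p_3]$. So this segment misses $A_3$. We claim also that $p_2\notin A_2$. Otherwise $p_2-p_3'\in C_{31}$ for some tight triple $(p_i')$ with $p_1'-p_2\in C_{31}$. The triangle $p_1'p_2p_3'$ then has perimeter $2\|p_1'-p_3'\|\le L$, so it is tight. Its side $p_2-p_3'$ lies in $C_{31}\cap C_{32}=\{0\}$, a contradiction.

Hence an interior point of $[p_2,p_3]$ close to $p_2$ lies outside $A_2\cup A_3$. Translate it to the origin and let $c_i=\alpha_i(p_i)$ and $\sigma=\sigma_{23}$. Then (1) and (2) hold, and $c_i>0$. The four orderings with $2$ or $3$ in the middle have $F_\pi(c,e)>L$ for $e$ near $0$. The other two have $F_\pi(c,e)\ge L\pm\sigma(e)$ by \eqref{eq:tour}.
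\end{proof}

\begin{theorem}\label{thm:negative}
If $K$ is a cyclic cubic field, then $\Gh$ is not almost convex with respect to any finite generating set.
\end{theorem}

\begin{proof}
Suppose that some generating set is almost convex. Take the norm of Lemma~\ref{lem:norm} and apply Lemma~\ref{lem:triangle}. Let $\kappa>0$ be small and then let $N$ be large; the implied constants depend on neither.

By Lemma~\ref{lem:norm} there is a word $w_0w_1w_2$, trivial in $Q$, whose image in $V$ passes in order within $O(1)$ of
\[
0,\quad\kappa Nv,\quad Np_3,\quad Np_1,\quad Np_2,\quad-\kappa Nv,\quad0.
\]
Here $w_0$ and $w_2$ are the first and last of the six pieces. Each has length at most $\kappa N+O(1)$, and $w_1$ has length at most $(L-2\kappa)N+O(1)$.

This word represents a translation by some $m\in\OO$. Inserting a fixed word for $x\mapsto x+1$ at the point near $Np_i$ adds to $m$ a unit $u^{(i)}$ with $\lambda(u^{(i)})=Np_i+O(1)$. Make this insertion for those $i$ with $|m_i|<\frac12|u^{(i)}_i|$. By Lemma~\ref{lem:triangle}(1), the $i$th coordinates of the other two units are negligible in comparison. We may therefore assume that $g=w_0w_1w_2$ is a translation with
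\[
\log|m_i(g)|\ge Nc_i-O(1)\qquad\text{for }i=1,2,3.
\]

Let $\iota$ be the map $x\mapsto-x$, so that $g\iota=\iota g^{-1}$. Define
\[
g_1=gw_2^{-1}=w_0w_1,\qquad g_2=g\iota w_0=\iota w_2^{-1}w_1^{-1}.
\]
Both elements are within $\kappa N+O(1)$ of $g$, and both lie in a ball $B(n)$ with $n=(L-\kappa)N+O(1)$. Moreover $\sigma(e(g_1))=-\kappa N+O(1)$ and $\sigma(e(g_2))=\kappa N+O(1)$. The path between them given by Lemma~\ref{lem:push} therefore contains a vertex $h\in B(n)$ with
\[
\sigma(e(h))=O(1)\qquad\text{and}\qquad d(g,h)=O(\kappa N+1).
\]
For small $\kappa$, the estimate \eqref{eq:far} gives $c_i(h)\ge Nc_i-O(1)$, and $e(h)/N$ lies in the neighborhood of Lemma~\ref{lem:triangle}(3). By Lemma~\ref{lem:lower},
\[
|h|\ge F(Nc,e(h))-O(1)\ge NL-O(1).
\]
For large $N$ this contradicts $h\in B(n)$.
\end{proof}

Combining Theorems~\ref{thm:positive} and~\ref{thm:negative} gives our main result.

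\begin{corollary}
There is a polycyclic group which has no almost convex finite generating set, although a normal subgroup of index three has one.
\end{corollary}

\section{Technical Lemmas}
\label{sec:technical}

It remains to prove Proposition~\ref{prop:planar}.

\subsection{The hexagonal norm}

Let $n_1,n_2,n_3$ span $V$ and sum to zero. In this section the coordinates of a vector are defined by $v=\sum v_in_i$; they are determined up to a common constant. The norm
\[
\|v\|=\max_iv_i-\min_iv_i
\]
has as its unit ball the hexagon with vertices $\pm n_i$. We identify a functional $\sigma$ with the triple $\sigma_i=\sigma(n_i)$, which sums to zero. Its dual norm is $\max_i|\sigma_i|$. Let $\delta_1,\delta_2,\delta_3$ be the standard basis of triples.

Fix a sufficiently small $\eta>0$. We choose the $n_i\in\Lambda$ so that, after multiplying each $\alpha_i$ by a positive constant,
\begin{equation}\label{eq:P}
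\alpha_i=\delta_i-\sum_{j\ne i}P_{ij}\delta_j,\qquad
P_{21},P_{31}\in(\tfrac12+\eta,\tfrac12+2\eta),\qquad|P_{12}-\tfrac12|<\eta^2.
\end{equation}
Each row of $P$ sums to $1$. To see that this choice is possible, note that such a stochastic matrix has a positive stationary vector. The three functionals it defines thus satisfy a positive linear relation, and up to positive multiples they are linearly equivalent to the $\alpha_i$. So the triples $(n_i)$ in $V$ satisfying \eqref{eq:P} form a nonempty open cone, which must contain a triple in $\Lambda$. We rescale $c_i$ together with $\alpha_i$.

We write $\approx$ for equality up to $O(\eta)$, with an absolute implied constant. Fix $J,c,e$ as in the proposition, and let $\Delta=\bigcap_{i\in J}\{\alpha_i\le c_i\}$. Then $0\in\Delta$ and $e$ is an interior point. For $i\in J$, {\em side $i$} is $\Delta\cap\{\alpha_i=c_i\}$, and sides $a$ and $b$ meet in a {\em corner} $z_{ab}$. Say that $\sigma$ {\em supports} $v$ if $\sigma$ has norm at most one and $\sigma(v)=\|v\|$. We will use three facts repeatedly, where $\{a,b,l\}=\{1,2,3\}$.
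\begin{enumerate}
\item[(F1)] If $\sigma$ supports $v$ and $v_a>v_b$, then $\sigma_a=1$ or $\sigma_b=-1$. Otherwise we could add a small positive multiple of $\delta_a-\delta_b$ to $\sigma$ and increase $\sigma(v)$. In particular, if $\sigma\approx\delta_a-\delta_b$ supports $v$, then $v_a\ge v_l\ge v_b$.
\item[(F2)] If $v\ne0$ and $v_a$ is a largest coordinate, then $\alpha_a(v)>0$.
\item[(F3)] The function $d_{ab}(p)=(p-z_{ab})_a-(p-z_{ab})_b$ is positive on side $a$ and negative on side $b$, except at $z_{ab}$. Indeed, if $w\ne0$ has $\alpha_a(w)=0$ and $w_b\ge w_a$, then $w_b$ is largest, so $\alpha_b(w)>0$.
\end{enumerate}

\subsection{Shortest paths}

For an ordering $\pi$ of $J$ we call the points $p_1,\dots,p_r$ in the definition of $F_\pi$ {\em marked points}, and the vectors $p_{s+1}-p_s$ {\em legs}. Subgradients of $F_\pi(c,\cdot)$ are always taken at $e$.

\begin{lemma}\label{lem:chain}
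For each ordering $\pi$ there is a minimizing path whose marked points lie on the corresponding sides. Given a subgradient $\sigma$, we can assign to each leg a supporting functional so that the last one is $\sigma$, and passing the marked point on side $a$ subtracts $\mu\alpha_a$ for some $0\le\mu\le2$. Every subgradient has norm one.
\end{lemma}

\begin{proof}
Lift $\Delta$ to the space of coordinate triples. The lift is closed under coordinatewise maximum and under addition of constants. So for each triple $p$ there is a largest triple $R(p)\le p$ in it. The map $R$ is monotone and commutes with addition of constants, so it induces a $1$-Lipschitz retraction of $V$ onto $\Delta$. If $\alpha_a(R(p))<c_a$, then maximality gives $R(p)_a=p_a$, and so $\alpha_a(p)\le\alpha_a(R(p))<c_a$. Thus $R$ maps $\{\alpha_a\ge c_a\}$ to side $a$, which proves the first statement.

The path minimizes its length minus the value of $\sigma$ at its endpoint, when the endpoint is allowed to vary. The functionals and the numbers $\mu\ge0$ are given by the Lagrange conditions for this linear program, and $\mu\le2$ because the $a$th coordinate stays in $[-1,1]$. Finally, $\sigma$ has norm one because the last leg is nonzero.
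\end{proof}

We always use such paths, and write $X_a$ for the marked point on side $a$.

\begin{lemma}\label{lem:end}
Let $k$ be the last index of $\pi$ and $i$ an earlier one. If a subgradient has $\sigma_i=1$, then $\sigma\approx\delta_i-\delta_k$.
\end{lemma}

\begin{proof}
Let $j$ be the third index and put $s=-\sigma_k=1+\sigma_j\in[0,1]$. By (F1) the $i$th coordinate of the last leg is largest, so $\alpha_i(X_k)<c_i$ by (F2). Thus $d_{ik}(X_k)<0\le d_{ik}(X_i)$, and some leg between $X_i$ and $X_k$ has $v_k>v_i$. Its functional $\tau$ has $\tau_k=1$ or $\tau_i=-1$.

The leg entering $X_k$ has functional $\sigma+\mu\alpha_k$, whose $j$th coordinate gives $\mu\le s/P_{kj}$. Also $\tau=\sigma+\mu\alpha_k+\mu'\alpha_j$ with $0\le\mu'\le2$. Therefore
\[
\tau_k\le-s+\frac{s}{P_{kj}}\approx s,\qquad
\tau_i\ge1-\frac{sP_{ki}}{P_{kj}}-2P_{ji}\approx-s.
\]
In either case $s\approx1$.
\end{proof}

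\begin{lemma}\label{lem:back}
Let $\{a,b,l\}=\{1,2,3\}$. Suppose that the leg leaving $X_b$ has functional $\approx\delta_a-\delta_b$, and that the leg entering $X_b$ is nonzero and starts at a marked point. Then the entering leg has functional $\approx\delta_b-\delta_l$.
\end{lemma}

\begin{proof}
That functional has $(\tau_a,\tau_l,\tau_b)\approx(1-\frac\mu2,-\frac\mu2,\mu-1)$ with $0\le\mu\le2$. By (F3) the leg has $v_b>v_a$ or $v_b>v_l$. By (F1), either inequality forces $\mu\approx2$.
\end{proof}

\begin{lemma}\label{lem:adjacent}
Let $\{i,j,k\}=\{1,2,3\}$. Suppose that $\pi$ ends with $i,k$ and has a subgradient $\approx\delta_i-\delta_k$. Then
\[
d_{ik}(0)\ge d_{ik}(X_i)>0\qquad\text{and}\qquad(e-X_i)_i\ge(e-X_i)_j.
\]
\end{lemma}

\begin{proof}
The last leg has $v_i\ge v_j\ge v_k$, so $\alpha_i(X_k)<c_i$ and $X_i\ne X_k$. By Lemma~\ref{lem:back} the leg from $X_i$ to $X_k$ has functional $\approx\delta_k-\delta_j$, and so has $v_k\ge v_i\ge v_j$. This proves the second assertion. It also gives $\alpha_k(X_i)<c_k$, so that $d_{ik}(X_i)>0$.

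The preceding functional is obtained by adding $\mu\alpha_i$, and its $j$th coordinate forces $\mu\approx0$. If there is a further one, it is obtained by adding $\mu'\alpha_j$ with $0\le\mu'\le2$. In both, the $i$th coordinate is less than $1$ and the $k$th is greater than $-1$. By (F1), every leg before $X_i$ has $v_i\le v_k$, so $d_{ik}(0)\ge d_{ik}(X_i)$.
\end{proof}

\subsection{The cone of descent}

\begin{proof}[Proof of Proposition~\ref{prop:planar}]
Call $\pi$ {\em active} if $F_\pi(c,e)=F_J(c,e)$, and let $D_\pi$ be the open convex cone on which the derivative of $F_\pi(c,\cdot)$ at $e$ is negative. Then $\{\varphi<0\}$ is the union of the $D_\pi$ with $\pi$ active.

Suppose that $D_\pi$ misses $\{\alpha_i>0\}$ for some $i\in J$. By convexity a nonnegative multiple of $\alpha_i$ is a subgradient. It has norm one, so it equals $\alpha_i$. Then $\alpha_i$ is positive on the last leg, so $i$ is not the last index. But $\alpha_i$ does not have the form given by Lemma~\ref{lem:end}. This contradiction proves the second assertion of the proposition, and shows that each $D_\pi$ is nonempty.

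Call two active orderings {\em linked} if their cones meet. We must show that the resulting graph is connected. Suppose that $\pi$ and $\pi'$ are active and not linked. Then $0$ is a convex combination of a subgradient for $\pi$ and one for $\pi'$. As both have norm one, they are of the form $\sigma$ and $-\sigma$. Write $X_a$ and $Y_a$ for the marked points of the two paths, and let $k$ and $i$ be the last indices of $\pi$ and $\pi'$.

The last leg $v$ for $\pi$ has $\alpha_k(v)<0$, so $v_a>v_k$ for some $a$. By (F1) and Lemma~\ref{lem:end}, either $\sigma_k\approx-1$, or $\sigma_a=1$ for some $a\notin J$. Likewise, either $\sigma_i\approx1$, or $\sigma_a=-1$ for some $a\notin J$. If $|J|=2$ then $J=\{i,k\}$. In this case the second alternative in either statement contradicts the other statement, because the coordinates of $\sigma$ lie in $[-1,1]$ and sum to zero. Hence in all cases
\[
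i\ne k\qquad\text{and}\qquad\sigma\approx\delta_i-\delta_k.
\]
In particular, active orderings with the same last index are linked. Let $j$ be the third index.

{\bf Case 1: $\pi$ ends with $i,k$ and $\pi'$ ends with $k,i$.} Lemma~\ref{lem:adjacent} gives both $d_{ik}(0)>0$ and $d_{ki}(0)>0$, which is impossible. So two active orderings of this form are always linked. We may now assume that $|J|=3$, so that $\Delta$ is a triangle.

{\bf Case 2: $\pi=(j,i,k)$ and $\pi'=(k,j,i)$.} The vector $e-X_i$ has $i$th coordinate at least its $j$th by Lemma~\ref{lem:adjacent}, and so does $Y_i-e$ by (F1). Thus $w=Y_i-X_i$ has $w_i\ge w_j$. Since $\alpha_i(w)=0$, it follows that $w_k\ge w_i$. Next, either $Y_j=Y_i$, or by Lemma~\ref{lem:back} the leg from $Y_j$ to $Y_i$ has functional $\approx\delta_i-\delta_j$. With Lemma~\ref{lem:adjacent}, these statements give
\[
d_{ik}(0)\ge d_{ik}(X_i)\ge d_{ik}(Y_i)\ge d_{ik}(Y_j).
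\]
The affine function $d_{ik}$ is positive at $z_{ij}$, zero at $z_{ik}$ and negative at $z_{jk}$. So the part of $\Delta$ where $d_{ik}\ge d_{ik}(Y_i)$, which contains $0$, lies in the triangle $z_{ij}Y_iY_j$. The segment $[0,Y_k]$ must therefore meet $[Y_i,Y_j]$, and the triangle inequality gives
\[
\|Y_j\|+\|Y_i-Y_k\|\le\|Y_k\|+\|Y_i-Y_j\|.
\]
Hence the path $0,Y_j,Y_k,Y_i,e$ is no longer than the path for $\pi'$, and $(j,k,i)$ is active. It is linked to $\pi$ by Case 1, and to $\pi'$ because they have the same last index. So $\pi$ and $\pi'$ lie in the same component. The case $\pi=(i,j,k)$, $\pi'=(j,k,i)$ is symmetric.

{\bf Case 3: $\pi=(i,j,k)$ and $\pi'=(k,j,i)$.} By the previous cases, two active orderings lie in the same component unless one is the reverse of the other. If a third ordering is active, the graph is therefore connected. We assume that only $\pi$ and $\pi'$ are active and derive a contradiction. No marked point is a corner, since a corner could serve as the marked point for two sides, making a third ordering active.

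Follow the path for $\pi$, and then the path for $\pi'$ backwards with its functionals negated. Merge the two legs at $e$, which are both supported by $\sigma$. We obtain a closed path based at $0$ which visits the sides $i,j,k,i,j,k$, with functionals changing as in Lemma~\ref{lem:chain}. We may reverse this path, and \eqref{eq:P} is symmetric in the indices $2$ and $3$. So we may assume that the sequence of sides is
\[
3,1,2,3,1,2\qquad\text{or}\qquad1,2,3,1,2,3.
\]

Call the five legs between marked points {\em inner}. By Lemma~\ref{lem:back}, applied to each of the two paths, an inner leg from side $a$ to side $b$ has functional $\tau\approx\delta_b-\delta_a$. Let $l$ be the third index and call $t=\tau_l\approx0$ the {\em parameter} of the leg. Writing $t^\pm=\max(\pm t,0)$, we have $\tau_a=-1+t^-$ and $\tau_b=1-t^+$, because $\tau$ has norm one. By (F1) the leg is parallel to $n_a$ if $t>0$, and to $n_b$ if $t<0$.

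Let $t$ and $t'$ be the parameters of consecutive inner legs, from side $a$ to side $b$ and from side $b$ to side $l$. We cannot have $t<0<t'$. For then both legs would lie on one line parallel to $n_b$, which meets $\partial\Delta$ in at most two points, and the marked points on sides $a$ and $l$ would coincide at a corner. Comparing $b$th coordinates shows that the multiplier on side $b$ is $\mu=2-t^+-(t')^-$. Comparing $a$th coordinates then gives $t'=-1+t^-+P_{ba}\mu$, that is,
\begin{equation}\label{eq:rec}
(t')^++P_{ba}\,t^+=\beta_b+t^-+(1-P_{ba})(t')^-,\qquad\beta_b=2P_{ba}-1.
\end{equation}
By \eqref{eq:P} we have $|\beta_1|<2\eta^2$, $\beta_2>2\eta$ and $\beta_3<-2\eta$.

As $t<0<t'$ is excluded, \eqref{eq:rec} with $b=1$ gives $t\ge-2\eta^2$ and $t'\le2\eta^2$. Substituting these bounds in \eqref{eq:rec} with $b=2$ and $b=3$ shows the following for an inner leg from side $2$ to side $3$.
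\begin{itemize}
\item If it is preceded by two inner legs, its parameter is positive.
\item If it is followed by two inner legs, its parameter is negative.
\end{itemize}
For the sequence $3,1,2,3,1,2$ both statements apply to the middle leg, a contradiction.

For the sequence $1,2,3,1,2,3$, let $t_1,\dots,t_5$ be the parameters. Then $t_2<0<t_5$, and \eqref{eq:rec} with $b=2$ gives $t_1>2\eta$. The initial leg and the first inner leg have functionals
\[
(-1+\mu,\ 1-t_1-\mu P_{12},\ t_1-\mu P_{13})\qquad\text{and}\qquad(-1,\ 1-t_1,\ t_1),
\]
with $0\le\mu\le2$. In both, the second coordinate is less than $1$ and the third is greater than $-1$. By (F1) these legs have $v_2\le v_3$. They lead from $0$ to a point of side $2$ which is not a corner, so $d_{23}(0)>0$.

The last inner leg has functional $(t_5,-1,1-t_5)$, so the final leg has functional
\[
(t_5+\mu P_{31},\ -1+\mu P_{32},\ 1-t_5-\mu)
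\]
for some $\mu\ge0$. The first coordinate is at most $1$ and $P_{31}>\frac12$, so $\mu<2(1-t_5)$. Again the second coordinate is less than $1$ and the third is greater than $-1$, so the final leg has $v_2\le v_3$. It leads from side $3$ to $0$, so $d_{23}(0)\le0$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{C}
J.~W. Cannon.
\newblock Almost convex groups.
\newblock {\em Geom. Dedicata}, 22:197--210, 1987.

\bibitem{CFGT}
J.~W. Cannon, W.~J. Floyd, M.~A. Grayson, and W.~P. Thurston.
\newblock Solvgroups are not almost convex.
\newblock {\em Geom. Dedicata}, 31:291--300, 1989.

\bibitem{EH}
M.~Elder and S.~Hermiller.
\newblock Minimal almost convexity.
\newblock {\em J. Group Theory}, 8(2):239--266, 2005.

\bibitem{EP}
A.~Elvey~Price.
\newblock A Cayley graph for $F_2\times F_2$ which is not minimally almost convex.
\newblock arXiv:1611.00101, 2016.

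\bibitem{L}
D.~N. Levitin.
\newblock Left-invariant Riemannian distances on higher-rank Sol-type groups.
\newblock arXiv:2412.11290, 2024.

\bibitem{MS}
C.~F. Miller~III and M.~Shapiro.
\newblock Solvable Baumslag--Solitar groups are not almost convex.
\newblock {\em Geom. Dedicata}, 72:123--127, 1998.

\bibitem{NS}
W.~D. Neumann and M.~Shapiro.
\newblock Automatic structures, rational growth, and geometrically finite hyperbolic groups.
\newblock {\em Invent. Math.}, 120:259--287, 1995.

\bibitem{SS}
M.~Shapiro and M.~Stein.
\newblock Almost convex groups and the eight geometries.
\newblock {\em Geom. Dedicata}, 55(2):125--140, 1995.

\bibitem{ST}
M.~Stein and J.~Taback.
\newblock Metric properties of Diestel--Leader groups.
\newblock {\em Michigan Math. J.}, 62:365--386, 2013.

\bibitem{TW}
J.~Taback and A.~Walker.
\newblock Conjugation curvature in solvable Baumslag--Solitar groups.
\newblock arXiv:2006.14525, 2020.

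\bibitem{T}
C.~Thiel.
\newblock {\em Zur Fast-Konvexit\"at einiger nilpotenter Gruppen}.
\newblock Bonner Mathematische Schriften 234, 1992.

\bibitem{W}
A.~D. Warshall.
\newblock Pairs of valuations and the geometry of soluble groups.
\newblock arXiv:0907.5579, 2009.

\end{thebibliography}

\end{document}
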